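\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\YD}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\Rel}[1]{{}_{H}^{#1}\mathcal{M}}
\newcommand{\ad}{\cdot_{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lo}[1]{_{\langle #1\rangle}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title{An Elementary Proof of the Structure Theorem for Irreducible
Yetter-Drinfeld Modules over Quasi-Triangular Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(H,R)$ be a semisimple and cosemisimple quasi-triangular Hopf algebra over
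an arbitrary field. Liu and Zhu proved that the transmuted braided group $H_R$
is cosemisimple, and that the irreducible Yetter-Drinfeld modules are the
modules $U\otimes_{N_W}(H\otimes W)$, where $W$ is a simple left coideal of
$H_R$ and $U$ is an irreducible right module over the $R$-adjoint-stable algebra
$N_W$. We give a short proof. Its main point is that the integral of $H^*$ makes
every $H_R$-comodule $W$ a direct summand of $H\otimes W$. Neither a
separability idempotent nor the theory of module categories is needed, and the
classification holds for every finite dimensional cosemisimple unimodular
$(H,R)$. The formula for $\dim N_W$ follows by counting multiplicities.
\end{abstract}

\textbf{2020 MATHEMATICS SUBJECT CLASSIFICATION}: 16T05, 16T15

\section{Introduction}

The Yetter-Drinfeld modules \cite{Yetter} over a finite dimensional Hopf algebra
$H$ are the representations of a Drinfeld double \cite{MajidDouble}. When $H$ is
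the complex group algebra of a finite group, Dijkgraaf, Pasquier and Roche
\cite{DPR} and Gould \cite{Gould} showed that the irreducible ones are induced
from irreducible representations of centralizers.

Liu and Zhu \cite{LZ} carried this description over to a semisimple and
cosemisimple quasi-triangular Hopf algebra $(H,R)$ over any field. They proved
that Majid's braided group $H_R$ is a cosemisimple coalgebra, and that it is the
direct sum
\[
H_R=D_1\oplus\cdots\oplus D_r
\]
of its minimal $H$-adjoint-stable subcoalgebras. These take the place of the
conjugacy classes. Given a simple left coideal $W_i$ of $D_i$, the place of the
centralizer is taken by the semisimple algebra
$N_{W_i}=W_i^*\square_{D_i}(H\otimes W_i)$. Their main theorem
\cite[Theorems 5.6 and 5.7]{LZ} says that
\[
U\longmapsto U\otimes_{N_{W_i}}(H\otimes W_i)
\]
is an equivalence from right $N_{W_i}$-modules to the Yetter-Drinfeld modules
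supported on $D_i$, and that each irreducible Yetter-Drinfeld module comes from
exactly one pair $(i,U)$ with $U$ irreducible.

The proof in \cite{LZ} has two long parts. Cosemisimplicity is obtained by
verifying a separability idempotent for $H_R^*$, in a computation with the
Drinfeld element and up to six copies of $R$ at a time. The equivalence is
deduced from Ostrik's theorem on module categories \cite{Ostrik}, after a
quasi-inverse to the internal Hom functor has been constructed. The later
extension to braided multitensor categories and weak Hopf algebras
\cite{LZcenter} also works with module categories and internal Homs, and the
papers \cite{LZfact,LZweak} take the theorem as their starting point.

In this paper both parts are replaced by elementary properties of the object
$H\otimes W$. The normalized integral $\lambda\in H^*$ gives a colinear
retraction
\[
\lambda\otimes id:H\otimes W\longrightarrow W .
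\]
Complete reducibility therefore passes from Yetter-Drinfeld modules to
$H_R$-comodules, with no computation involving $R$. Once this is known, the fact
that coefficient coalgebras are stable gives the decomposition of $H_R$, and
also shows that $H\otimes W_i$ is a projective generator of the modules
supported on $D_i$. Its endomorphism algebra is $N_{W_i}$, so the theorem becomes
a case of ordinary Morita theory. The semisimplicity of $H$ is used only to show
that $N_{W_i}$ is semisimple. For the rest it is enough that $H$ be cosemisimple
and unimodular.

The tools are classical. Averaging over an adjoint-invariant integral is the
known Maschke argument for Yetter-Drinfeld modules \cite{CIMZ,Ard}. The
retraction is a coalgebra counterpart of the familiar bimodule projection
$id\otimes\lambda:A\#H\to A$ of a smash product. Describing simple modules
through the endomorphism algebra of an induced module is the usual method of
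Clifford theory; see \cite{WithClifford}. The objects $H\otimes W$ and $N_W$, and
the use of coefficient coalgebras to find a generator, come from \cite{LZ}. No
result of that paper is assumed here. Its side results on $\YD$ as a module
category and on $N_W$ as a comodule algebra are not needed and are not reproved.

Section \ref{sec-prelim} fixes the notation. In Section \ref{sec-HR} we prove
that $H_R$ is cosemisimple and decompose it. Section \ref{sec-irr} contains the
structure theorem, followed by a proof of the dimension formula of \cite{LZ}
which avoids Skryabin's freeness theorem \cite{Skryabin}.

\section{Preliminaries}\label{sec-prelim}

We work over an arbitrary field $k$. The Hopf algebra $H$ is finite dimensional,
so its antipode $S$ has an inverse $\bar S$. We use Sweedler's notation without
summation signs, and refer to \cite{Mont} for the basic theory. The adjoint
action is $h\ad a=h_{(1)}aS(h_{(2)})$. A subspace of $H$ is called \emph{stable}
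if this action preserves it, and ``minimal'' always means minimal nonzero.

An object of $\YD$ is a left $H$-module $V$ with a left $H$-coaction
$\rho(v)=v\lo{-1}\otimes v\lo{0}$ such that
\begin{equation}\label{YD}
\rho(hv)=h_{(1)}v\lo{-1}S(h_{(3)})\otimes h_{(2)}v\lo{0}.
\end{equation}
An example is $(H,\ad,\Delta)$. Let $R=R^1\otimes R^2$ be a quasi-triangular
structure on $H$. Thus $R$ is invertible and
\begin{equation}\label{QT}
\begin{gathered}
R^1h_{(1)}\otimes R^2h_{(2)}=h_{(2)}R^1\otimes h_{(1)}R^2,\\
(\Delta\otimes id)R=R^{13}R^{23},\qquad (id\otimes\Delta)R=R^{13}R^{12}.
\end{gathered}
\end{equation}
These axioms imply $(S\otimes S)R=R$. Of Majid's braided group $H_R$
\cite{Majid} we need only the coalgebra. It is the space $H$ with counit
$\varepsilon$ and coproduct
\begin{equation}\label{DeltaR}
\Delta_R(h)=h_{(1)}S(R^2)\otimes R^1\ad h_{(2)},
\end{equation}
and it is an $H$-module coalgebra under $\ad$.

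For a stable subcoalgebra $D$ of $H_R$, let $\Rel{D}$ be the category of left
$H$-modules $V$ with a left $D$-coaction $\rho_R(v)=v\up{-1}\otimes v\up{0}$
such that
\begin{equation}\label{rel}
\rho_R(hv)=h_{(1)}\ad v\up{-1}\otimes h_{(2)}v\up{0}.
\end{equation}
It is a full subcategory of $\Rel{H_R}$, closed under subobjects, quotients and
direct sums. The theorem is formulated by means of the following change of
variables, which we use as an identification.

\begin{lem}[{\cite{ZZ}, \cite[Lemma 4.7]{Zhu}}]\label{dictionary}
There is an isomorphism of categories $\YD\cong\Rel{H_R}$ which leaves the
underlying $H$-modules and maps unchanged. The two coactions are related by
\[
\rho_R(v)=v\lo{-1}S(R^2)\otimes R^1v\lo{0},\qquad
\rho(v)=v\up{-1}R^2\otimes R^1v\up{0}.
\]
\end{lem}

If $W$ is a left $D$-comodule, then $H\otimes W$ is an object of $\Rel{D}$, with
\[
g(h\otimes w)=gh\otimes w,\qquad
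\rho_R(h\otimes w)=h_{(1)}\ad w\up{-1}\otimes h_{(2)}\otimes w\up{0}.
\]
The map $w\mapsto 1\otimes w$ is colinear. Conversely, if $V\in\Rel{D}$ and
$f:W\to V$ is colinear, then $h\otimes w\mapsto hf(w)$ is colinear by
(\ref{rel}). Hence, for $W$ finite dimensional,
\begin{equation}\label{adj}
\Hom_H^D(H\otimes W,V)\cong\Hom^D(W,V)=W^*\square_DV
\end{equation}
naturally in $V$. The last equality is the definition of the cotensor product,
read in $W^*\otimes V=\Hom(W,V)$.

The \emph{$R$-adjoint-stable algebra} of $W$ is $N_W=W^*\square_D(H\otimes W)$.
By (\ref{adj}) it is $\End_H^D(H\otimes W)$, the element
$x=\sum_j w_j^*\otimes g_j\otimes w_j$ acting by
\[
x(h\otimes w)=\sum\nolimits_j hg_j\otimes\langle w_j^*,w\rangle w_j .
\]
Its composite with $y=\sum_l v_l^*\otimes h_l\otimes v_l$ is
$x\circ y=\sum_{j,l}v_l^*\otimes h_lg_j\otimes\langle w_j^*,v_l\rangle w_j$,
which is the multiplication used in \cite{LZ}.

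Finally, the \emph{coefficient coalgebra} $D_V$ of a left $H_R$-comodule $V$ is
the smallest subspace with $\rho_R(V)\subseteq D_V\otimes V$. It is a
subcoalgebra, and $D_E=E$ for every subcoalgebra $E$. When $H_R$ is
cosemisimple, Wedderburn's theorem for $H_R^*$ gives the following picture. The
coalgebra $H_R$ is the direct sum of its simple subcoalgebras, and each
subcoalgebra is the sum of some of them. The map $L\mapsto D_L$ is a bijection
from isomorphism classes of simple comodules to simple subcoalgebras, and $D_V$
is the sum of the $D_L$ with $L$ occurring in $V$.

\section{The Coalgebra $H_R$}\label{sec-HR}

For the rest of the paper, $(H,R)$ is assumed to be \emph{cosemisimple and
unimodular}. A semisimple Hopf algebra is unimodular, so this includes the
setting of \cite{LZ}. Fix a nonzero two-sided integral $\Lambda\in H$, and let
$\lambda\in H^*$ be the integral with
\begin{equation}\label{int}
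a_{(1)}\lambda(a_{(2)})=\lambda(a)1,\qquad\lambda(1)=1 .
\end{equation}
By the Larson-Sweedler theorem, $f\mapsto\Lambda_{(1)}f(\Lambda_{(2)})$ is a
bijection $H^*\to H$. For these facts see \cite[Chapter 2]{Mont}.

We begin with Maschke's theorem for $\YD$. For semisimple $H$ it amounts to the
semisimplicity of the Drinfeld double, which is used without proof in \cite{LZ}.
We include the standard argument, cf.\ \cite{CIMZ,Ard}.

\begin{lem}\label{maschke}
Let $V'\subseteq V$ in $\YD$. If $V'$ is a direct summand of $V$ as an
$H$-module, then it is a direct summand in $\YD$.
\end{lem}

\begin{proof}
As $\Lambda$ is a two-sided integral,
$\Lambda_{(1)}\otimes h\Lambda_{(2)}=S(h)\Lambda_{(1)}\otimes\Lambda_{(2)}$ and
$\Lambda_{(1)}\otimes\Lambda_{(2)}S(h)=\Lambda_{(1)}h\otimes\Lambda_{(2)}$. So
\[
\Lambda_{(1)}\lambda(h\ad\Lambda_{(2)})
=S(h_{(1)})\Lambda_{(1)}h_{(2)}\lambda(\Lambda_{(2)})
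=\varepsilon(h)\Lambda_{(1)}\lambda(\Lambda_{(2)})
\]
by (\ref{int}). The Larson-Sweedler theorem now gives
$\lambda(h\ad a)=\varepsilon(h)\lambda(a)$ for all $a\in H$.

Define $\pi:H\otimes V'\to V'$ by
$\pi(a\otimes v)=\lambda\bigl(aS(v\lo{-1})\bigr)v\lo{0}$. Clearly $\pi\rho=id$.
Applying (\ref{int}) to $aS(v\lo{-2})$, we get
\begin{align*}
\rho\pi(a\otimes v)
&=\lambda\bigl(aS(v\lo{-2})\bigr)v\lo{-1}\otimes v\lo{0}\\
&=\lambda\bigl(a_{(2)}S(v\lo{-3})\bigr)a_{(1)}S(v\lo{-2})v\lo{-1}\otimes v\lo{0}
=a_{(1)}\otimes\pi(a_{(2)}\otimes v).
\end{align*}
By (\ref{YD}) and the invariance of $\lambda$,
\begin{align*}
\pi\bigl(h_{(1)}aS(h_{(3)})\otimes h_{(2)}v\bigr)
&=\lambda\bigl(h_{(1)}aS(h_{(5)})S^2(h_{(4)})S(v\lo{-1})S(h_{(2)})\bigr)h_{(3)}v\lo{0}\\
&=\lambda\bigl(h_{(1)}\ad(aS(v\lo{-1}))\bigr)h_{(2)}v\lo{0}
=h\,\pi(a\otimes v).
\end{align*}
Let $p:V\to V'$ be an $H$-linear projection. These three identities show, in
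turn, that $v\mapsto\pi(v\lo{-1}\otimes p(v\lo{0}))$ is the identity on $V'$, is
colinear, and is $H$-linear.
\end{proof}

\begin{prop}\label{coss}
The coalgebra $H_R$ is cosemisimple.
\end{prop}

\begin{proof}
Let $W'\subseteq W$ be left $H_R$-comodules. A vector space complement of $W'$
gives an $H$-module complement of $H\otimes W'$ in $H\otimes W$. By Lemma
\ref{maschke} there is a projection $P:H\otimes W\to H\otimes W'$ in
$\Rel{H_R}$. The map $\lambda\otimes id$ is colinear, because
\[
\lambda(h_{(2)})\,h_{(1)}\ad w\up{-1}\otimes w\up{0}=\lambda(h)\rho_R(w)
\]
by (\ref{int}). Hence $w\mapsto(\lambda\otimes id)P(1\otimes w)$ is a colinear
projection of $W$ onto $W'$.
\end{proof}

\begin{lem}\label{support}
For every $V\in\Rel{H_R}$, the subcoalgebra $D_V$ is stable. Consequently, if
$D$ is a minimal stable subcoalgebra and $0\neq V\in\Rel{D}$, then every simple
left $D$-comodule occurs in $V$.
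\end{lem}

\begin{proof}
By (\ref{rel}),
\[
h\ad v\up{-1}\otimes v\up{0}
=(h_{(1)}v)\up{-1}\otimes\bar S(h_{(2)})(h_{(1)}v)\up{0}\in D_V\otimes V,
\]
so $D_V$ is stable. In the second situation $0\neq D_V\subseteq D$, whence
$D_V=D$. By Proposition \ref{coss}, this means that all simple $D$-comodules
occur in $V$.
\end{proof}

\begin{prop}\label{decomp}
The coalgebra $H_R$ has finitely many minimal stable subcoalgebras
$D_1,\dots,D_r$, and the following hold.
\begin{enumerate}
\item $H_R=D_1\oplus\cdots\oplus D_r$, and each $V\in\YD$ is a direct sum of
subobjects $V_i\in\Rel{D_i}$.
\item The $D_i$ are exactly the irreducible Yetter-Drinfeld submodules of $H$.
Every simple left coideal $W$ of $H_R$ lies in one $D_i$, and then
$H\ad W=D_i$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Let $E$ be a stable subcoalgebra, and let $E'$ be the sum of the simple
subcoalgebras not contained in $E$. The object $H_R/E$ of $\Rel{H_R}$ is
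isomorphic to $E'$ as a comodule, so $E'$ is stable by Lemma \ref{support}. Thus
the stable subcoalgebras are closed under complements as well as sums and
intersections. They form a finite Boolean algebra, and $H_R$ is the direct sum
of its atoms $D_i$. Any comodule $V$ is then the direct sum of the subcomodules
$V_i=\rho_R^{-1}(D_i\otimes V)$. For $V\in\YD$ these are $H$-submodules by
(\ref{rel}).

2) By Lemma \ref{dictionary}, a stable subcoalgebra is a Yetter-Drinfeld
submodule of $H$. For the converse we repeat the short calculation of
\cite[Proposition 3.1]{LZ}. With $R_1=R_2=R$, the axioms (\ref{QT}) and
$(S\otimes S)R=R$ give
\begin{align*}
\Delta_R(h)&=h_{(1)}S(R_1^2R_2^2)\otimes R_1^1h_{(2)}S(R_2^1)
=h_{(1)}R_2^2S(R_1^2)\otimes R_1^1h_{(2)}R_2^1\\
&=R_2^2h_{(2)}S(R_1^2)\otimes R_1^1R_2^1h_{(1)}
=R^2\ad h_{(2)}\otimes R^1h_{(1)} .
\end{align*}
For a Yetter-Drinfeld submodule $E$ of $H$, this formula and (\ref{DeltaR}) show
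that $\Delta_R(E)\subseteq(E\otimes H)\cap(H\otimes E)=E\otimes E$. So the
Yetter-Drinfeld submodules are the stable subcoalgebras, and the irreducible
ones are the $D_i$.

A simple left coideal $W$ is a $D_i$-comodule for one $i$, and applying
$id\otimes\varepsilon$ to $\Delta_R(W)\subseteq D_i\otimes W$ gives
$W\subseteq D_i$. By (\ref{adj}), $H\ad W$ is the image of a nonzero morphism
$H\otimes W\to D_i$, so it equals $D_i$.
\end{proof}

\section{Irreducible Yetter-Drinfeld Modules}\label{sec-irr}

\subsection{The structure theorem}

Let $D$ be a minimal stable subcoalgebra of $H_R$, and let $W$ be a nonzero
finite dimensional left $D$-comodule. Write $\mathcal M_{N_W}$ for the category
of right $N_W$-modules. For $U\in\mathcal M_{N_W}$, the space
$U\otimes_{N_W}(H\otimes W)$ inherits an action and a coaction from
$H\otimes W$. For $V\in\Rel{D}$, the space $W^*\square_DV$ is a right
$N_W$-module by (\ref{adj}) and composition.

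\begin{thm}\label{equiv}
The $k$-linear functors
\[
F=W^*\square_D\bullet:\Rel{D}\to\mathcal M_{N_W},\qquad
G=\bullet\otimes_{N_W}(H\otimes W):\mathcal M_{N_W}\to\Rel{D}
\]
are quasi-inverse equivalences. If $H$ is semisimple, then so is $N_W$.
\end{thm}

\begin{proof}
By (\ref{adj}), $F\cong\Hom_H^D(H\otimes W,\bullet)\cong\Hom^D(W,\bullet)$. The
second description shows that $F$ is exact (Proposition \ref{coss}), that it
preserves direct sums ($\dim W<\infty$), and that $FV\neq0$ whenever $V\neq0$
(Lemma \ref{support}).

The rest is Morita's argument. The natural map $\eta_U:U\to FGU$, sending $u$ to
$m\mapsto u\otimes m$, is bijective for $U=N_W$. Since $FG$ is right exact and
preserves direct sums, a free presentation shows that $\eta_U$ is bijective for
all $U$. The evaluation $e_V:GFV\to V$ satisfies $F(e_V)\eta_{FV}=id$, so
$F(e_V)$ is bijective. Then the exact functor $F$ annihilates the kernel and the
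cokernel of $e_V$, and both are zero.

If $H$ is semisimple, every subobject in $\Rel{D}$ is a direct summand by Lemma
\ref{maschke}. The same then holds in $\mathcal M_{N_W}$, so $N_W$ is
semisimple.
\end{proof}

In \cite{LZ}, two simple left coideals $W,W'$ of $H_R$ are called conjugate if
$H\ad W=H\ad W'$. By Proposition \ref{decomp}, a set of representatives for the
conjugacy classes consists of one simple left coideal $W_i\subseteq D_i$ for
each $i$. We fix such a set.

\begin{thm}\label{main}
Let $(H,R)$ be a finite dimensional quasi-triangular Hopf algebra over a field.
Suppose that $H$ is semisimple and cosemisimple, or more generally unimodular
and cosemisimple. Put $V(i,U)=U\otimes_{N_{W_i}}(H\otimes W_i)$, where
$1\le i\le r$ and $U$ is an irreducible right $N_{W_i}$-module.
\begin{enumerate}
\item Each $V(i,U)$ is irreducible in $\YD$.
\item Each irreducible object of $\YD$ is isomorphic to some $V(i,U)$.
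\item $V(i,U)\cong V(j,U')$ if and only if $i=j$ and $U\cong U'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{decomp}, an irreducible object of $\YD$ lies in one
$\Rel{D_i}$, and $i$ is determined by its coefficient coalgebra. An object of
$\Rel{D_i}$ has the same subobjects there as in $\YD$. By Theorem \ref{equiv},
$U\mapsto V(i,U)$ is a bijection from the isomorphism classes of irreducible
right $N_{W_i}$-modules to those of irreducible objects of $\Rel{D_i}$.
\end{proof}

\begin{exam}
The algebra $H=k\Gamma$ of a finite group, with $R=1\otimes1$, is cosemisimple
and unimodular in every characteristic. Here $H_R=k\Gamma$, and the $D_i$ are
spanned by the conjugacy classes. For $W=kg$, the algebra $N_W$ is
$(kC(g))^{op}$, where $C(g)$ is the centralizer of $g$, and it acts on
$H\otimes W\cong k\Gamma$ by right multiplication. So the irreducible
Yetter-Drinfeld modules are the $k\Gamma\otimes_{kC(g)}U$ with $U$ irreducible.
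This recovers \cite{DPR,Gould} together with the modular case \cite{WithDouble}.
\end{exam}

\subsection{Dimensions}

We keep $D$ and $W$ as in Theorem \ref{equiv}. The following formula is derived
in \cite[Proposition 5.14]{LZ} from Skryabin's theorem. Lemma \ref{support}
allows us to use instead the cancellation argument of Nichols and Zoeller
\cite{NZ}.

\begin{prop}\label{dim}
For every finite dimensional $V\in\Rel{D}$,
\[
\dim(W^*\square_DV)\,\dim D=\dim V\,\dim W .
\]
\end{prop}

\begin{proof}
Let $n=\dim H$. For $Y\in\Rel{D}$, the map $H\otimes Y\to Y\otimes H$,
$h\otimes y\mapsto h_{(1)}y\otimes h_{(2)}$, has inverse
$y\otimes h\mapsto h_{(2)}\otimes\bar S(h_{(1)})y$. By (\ref{rel}) it is colinear
when $D$ coacts on $Y\otimes H$ through $Y$. Thus $H\otimes Y\cong Y^n$ as
comodules.

Let $s/t$ be the least of the ratios of multiplicities $[V:L]/[D:L]$, where $L$
runs over the simple $D$-comodules, and let it be attained at $L_0$. Then
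$V^t\cong D^s\oplus X$ as comodules, and $L_0$ does not occur in $X$. Applying
$H\otimes\bullet$ gives
\[
V^{tn}\cong D^{sn}\oplus(H\otimes X),
\]
so $L_0$ does not occur in $H\otimes X$ either. But $H\otimes X\in\Rel{D}$, and
Lemma \ref{support} forces $X=0$. Hence $V^t\cong D^s$. Since
$\Hom^D(W,D)\cong W^*$, we obtain $t\dim(W^*\square_DV)=s\dim W$ and
$t\dim V=s\dim D$, as required.
\end{proof}

\begin{cor}
Let $U$ be an irreducible right $N_W$-module, and let
$V=U\otimes_{N_W}(H\otimes W)$. Then
\[
\dim N_W=\frac{\dim H\,(\dim W)^2}{\dim D},\qquad
\frac{\dim N_W}{\dim U\,\dim W}=\frac{\dim H}{\dim V}.
\]
If $H$ is semisimple and $k$ is algebraically closed of characteristic zero,
then $\dim U\dim W$ divides $\dim N_W$.
\end{cor}

\begin{proof}
Apply Proposition \ref{dim} to $H\otimes W$ and to $V$, noting that
$W^*\square_DV\cong U$ by Theorem \ref{equiv}. Under the last hypotheses, the
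dimension of an irreducible Yetter-Drinfeld module divides $\dim H$ by a theorem
of Etingof and Gelaki \cite[Theorem 1.4]{EG}. As in \cite{LZ}, this gives the
divisibility.
\end{proof}

\end{document}
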